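\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
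\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\title[A Fourier Proof of the Optimal Sobolev Rate]{A Short Fourier Proof of the Optimal Sobolev Rate for Wiener Chaos Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a random vector with identity covariance and with all components in one Wiener chaos. Chen, Chen and Liu showed that, along a sequence of such vectors with a Gaussian limit, the $W^{m,p}$ distance from the density of $F$ to the Gaussian density is comparable to the largest of the absolute third cumulants and the diagonal fourth cumulants. We give a short proof that uses only textbook facts about Wiener chaos. Decay of the characteristic function comes from a differential inequality for the Laplace transform of the squared norm of a Gaussian multilinear map. The rate comes from an exact formula for the characteristic function. The lower bound is then a consequence of the upper bound. No superconvergence theorem, inverse Malliavin matrix or iterated $\Gamma$-variable is used. The constants are uniform over the chaos, and the estimate in $W^{m,p}$ holds once the fourth cumulants are below a fixed multiple of $1/(m+1)$.
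\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Main results and proof strategy}

Let $\cH_q$ be the $q$-th Wiener chaos of an isonormal Gaussian process $X$ over a real separable Hilbert space $\fH$. Chen, Chen and Liu \cite{CCL} recently determined the exact rate at which the densities of asymptotically Gaussian vectors in $\cH_q^d$ converge in Sobolev norms. Their proof develops Malliavin estimates for weighted densities along a Gaussian interpolation path, and it imports two substantial results. One is the superconvergence theorem of Herry, Malicet and Poly \cite[Theorem~4]{HMP}, which gives negative moments of the Malliavin determinant. The other is Chen's estimate \cite[Proposition~3.9]{Chen} for iterated $\Gamma$-variables of orders four and five.

In this paper we prove the same theorem by working with characteristic functions. Neither imported result is needed, and everything we use beyond the textbook facts of Section~\ref{sec:preliminaries} is proved in full.

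For a centered random variable $S$, put $\kappa_4(S):=\E[S^4]-3\E[S^2]^2$. This is nonnegative when $S\in\cH_q$. For $F=(F_1,\ldots,F_d)\in\cH_q^d$, the third cumulants are the moments $\E[F_iF_jF_k]$, and we set
\[
\Delta_3(F):=\max_{i,j,k}\bigl|\E[F_iF_jF_k]\bigr|,\qquad
\Delta_4(F):=\max_i\kappa_4(F_i),\qquad
M(F):=\max\{\Delta_3(F),\Delta_4(F)\}.
\]
Write $[d]:=\{1,\ldots,d\}$ and $\N_0:=\{0,1,2,\ldots\}$. For $\alpha\in[d]^k$, let $|\alpha|:=k$, $x^\alpha:=x_{\alpha_1}\cdots x_{\alpha_k}$ and $\partial_\alpha:=\partial_{\alpha_1}\cdots\partial_{\alpha_k}$. The Sobolev norm is $\norm{h}_{W^{m,p}(\R^d)}:=\sum_{|\alpha|\leq m}\norm{\partial_\alpha h}_{L^p(\R^d)}$, and $\phi$ is the density of the standard Gaussian law $\mathcal N_d(0,I_d)$.

\begin{theorem}\label{thm:main}
Fix $d\geq1$ and $q\geq2$. There are constants $\varepsilon,c>0$ depending only on $d,q$, and constants $C_m<\infty$ depending only on $d,q,m$, with the following property. Let $m\in\N_0$, and let $F\in\cH_q^d$ satisfy $\Cov(F)=I_d$ and $\Delta_4(F)\leq\varepsilon/(m+1)$. Then, for every $p\in[1,\infty]$, $F$ has a density $p_F\in C^m(\R^d)\cap W^{m,p}(\R^d)$ and
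\begin{equation}\label{eq:main}
cM(F)\leq\norm{p_F-\phi}_{W^{m,p}(\R^d)}\leq C_mM(F).
\end{equation}
In particular, let $F_n\in\cH_q^d$ have identity covariance and converge in law to $\mathcal N_d(0,I_d)$. Then for every $m\in\N_0$ there is an $n_0$ such that, for all $n\geq n_0$ and $p\in[1,\infty]$, $F_n$ has a density in $W^{m,p}(\R^d)$ and satisfies \eqref{eq:main}.
\end{theorem}

The last assertion contains \cite[Theorem~1.1]{CCL}, where the constants are allowed to depend on the sequence. The uniformity and the threshold $\varepsilon/(m+1)$ come out of our proof at no extra cost. For $q=2$ the threshold has the right order. Indeed, a standardized chi-square variable with $2m+2$ degrees of freedom has $\kappa_4=6/(m+1)$, and its density is not of class $C^m$.

We also recover \cite[Corollary~1.2]{CCL}. Let $d_{\mathrm{TV}}$, $d_{\mathrm{Kol}}$ and $d_{\mathrm W}$ be the total variation, Kolmogorov and $1$-Wasserstein distances. They are the suprema of $|\int g\dd\mu-\int g\dd\nu|$ over, respectively, indicators of Borel sets, indicators of orthants $\prod_i(-\infty,x_i]$, and $1$-Lipschitz functions $g$.

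\begin{corollary}\label{cor:metrics}
There are $0<c'\leq C'<\infty$, depending only on $d,q$, such that every $F\in\cH_q^d$ with $\Cov(F)=I_d$ and $\Delta_4(F)\leq\varepsilon$ satisfies
\[
c'M(F)\leq d_*\bigl(F,\mathcal N_d(0,I_d)\bigr)\leq C'M(F),
\qquad d_*\in\{d_{\mathrm{TV}},d_{\mathrm{Kol}},d_{\mathrm W}\}.
\]
\end{corollary}

The proof has three steps. The first two concern a single random variable $S\in\cH_q$. They apply to vectors because every linear combination $\xi\cdot F$ is again in $\cH_q$.

First, we show that $\E[Ge^{\ii tS}]$ decays like $|t|^{-N}$ for every polynomial weight $G$, provided that $S$ has unit variance and $\kappa_4(S)$ is below a multiple of $1/N$; see Proposition~\ref{prop:decay}. The Cauchy--Schwarz inequality reduces this to a bound on $\E[e^{-\lambda W/2}]$, where $W$ is the squared norm of a multilinear function of independent Gaussian vectors. Under the measure tilted by $e^{-\lambda W/2}$, each vector is still Gaussian given the others. This yields a differential inequality for the Laplace transform that involves only the variance of $W$; see Lemma~\ref{lem:laplace}. There is no induction on the order of the chaos.

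Second, we write $\E[e^{\ii S}]$ exactly as a Gaussian term, a third-moment term, and a remainder that is \emph{quadratic} in $Y=q^{-1}\norm{DS}_{\fH}^2-\E[S^2]$; see Proposition~\ref{prop:identity}. The classical inequality $\E[Y^2]\leq\kappa_4(S)/3$ is therefore enough to reach the optimal rate. Fourier inversion gives
\begin{equation}\label{eq:intro-pointwise}
|\partial_\beta(p_F-\phi)(x)|\leq CM(F)(1+|x|)^{-d-5},\qquad|\beta|\leq m.
\end{equation}

Third, we observe that \eqref{eq:intro-pointwise} implies the lower bound. The number $M(F)$ is the absolute value of a moment of $p_F-\phi$ of order three or four. By \eqref{eq:intro-pointwise}, the complement of a fixed ball contributes at most $M(F)/2$ to that moment, so the ball contributes the rest. No expansion to a higher order is required.

\subsection{Related literature}

Gaussian convergence in a fixed chaos is characterized by the fourth moment theorem of Nualart and Peccati \cite{NuP} and its vector version by Peccati and Tudor \cite{PT}. For $d=1$, the rate $M(F)$ was found by Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP} for smooth test functions and by Nourdin and Peccati \cite{NP15} in total variation. Chen \cite{Chen} treated vectors and smooth test functions.

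For densities, Hu, Lu and Nualart \cite{HLN} obtained uniform estimates assuming negative moments of the Malliavin derivative. Herry, Malicet and Poly \cite{HMP} showed that this assumption holds automatically near the Gaussian law. Their argument is an induction on the chaos order, based on decoupling and on random compressions of the Malliavin Hessian. They already deduce arbitrary polynomial decay of the characteristic function, and they leave open an explicit form of the threshold on the fourth cumulant. Proposition~\ref{prop:decay} is a direct and quantitative proof of this decay. The optimal Sobolev rate is due to Ebina, Nourdin and Peccati \cite{ENP} for $d=1$ and to \cite{CCL} in general. Both proofs rely on \cite{HMP}.

Several ideas used here come from earlier work. The differential equation for $\E[e^{\ii tS}]$ is that of Nualart and Ortiz-Latorre \cite{NO}. The use of the eigenfunction property in place of contraction computations goes back to Ledoux \cite{Ledoux} and to Azmoodeh, Campese and Poly \cite{ACP}. The closest precedent for Section~\ref{sec:identity} is the work of Mansanarez, Poly and Swan \cite{MPS}, extended to sums of chaoses in \cite{Mansanarez}. Using Stein's method and spectral properties of the Ornstein--Uhlenbeck operator, they obtain scalar Edgeworth expansions in total variation, the first of which has a remainder of order $\E[Y^2]$. Proposition~\ref{prop:identity} should be regarded as a Fourier counterpart of that first expansion.

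The repeated Cauchy--Schwarz argument in Section~\ref{sec:decay} is Weyl differencing, known in probability as the symmetrization inequality; see G\"otze \cite{Gotze} and G\"otze, Prokhorov and Ulyanov \cite{GPU}. Small-ball bounds governed by a variance were proved by Paouris and Valettas \cite{PV} for convex functions of a Gaussian vector. Brazitikos and Milman \cite{BM} derive such bounds for log-concave vectors by means of Gaussian tilts. Lemma~\ref{lem:laplace} is in the same spirit, but the function $W$ is convex only in each argument separately. We have not found that lemma in the literature.

Section~\ref{sec:preliminaries} lists the standard facts that we use. Section~\ref{sec:decay} proves the decay estimate, and Section~\ref{sec:identity} proves the exact formula. They are combined in Section~\ref{sec:proof-main} to give Theorem~\ref{thm:main} and Corollary~\ref{cor:metrics}.

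\section{Preliminaries}\label{sec:preliminaries}

The facts in this section can be found in \cite{NPbook,Nualart}. Throughout, $q\geq2$, and $\norm{\cdot}_2$ is the norm of $L^2(\Omega)$.

Every $S\in\cH_q$ is a multiple integral $I_q(f)$ of a symmetric tensor $f\in\fH^{\odot q}$, and $\E[S^2]=q!\norm f^2$. Let $J_k$ be the orthogonal projection onto $\cH_k$, and put $\cP_\ell:=\bigoplus_{k=0}^\ell\cH_k$. By hypercontractivity \cite[Corollary~2.8.14]{NPbook}, all $L^r(\Omega)$ norms with $1\leq r<\infty$ are equivalent on $\cP_\ell$, with constants depending only on $r$ and $\ell$. Hence, for $G\in\cP_\ell$ and $G'\in\cP_{\ell'}$,
\begin{equation}\label{eq:product}
GG'\in\cP_{\ell+\ell'},\qquad\norm{GG'}_2\leq C(\ell,\ell')\norm G_2\norm{G'}_2.
\end{equation}

When $\fH=\R^n$, the elements of $\cP_\ell$ are the polynomials of degree at most $\ell$ in a standard Gaussian vector $x$. If we regard $f$ as a symmetric $q$-linear form, then $I_q(f)$ equals $f(x,\ldots,x)$ plus terms of lower degree. Mehler's formula states that, for jointly Gaussian standard vectors $x,x_0$ with cross-covariance matrix $\rho\,\Id$, where $0<\rho<1$,
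\begin{equation}\label{eq:mehler}
\E[V(x_0)\mid x]=\rho^kV(x),\qquad V\in\cH_k.
\end{equation}

Let $D$ be the Malliavin derivative and $L$ the Ornstein--Uhlenbeck generator. The operator $L$ is self-adjoint and acts on $\cH_k$ as multiplication by $-k$. For $G,S\in\cP_\ell$ and a smooth function $\varphi$ with bounded derivatives,
\begin{equation}\label{eq:L}
\E[\ip{DG}{DS}_{\fH}]=-\E[G\,LS],\qquad
L\varphi(S)=\varphi'(S)LS+\varphi''(S)\norm{DS}_{\fH}^2;
\end{equation}
see \cite[Section~1.4]{Nualart}. For $S=I_q(f)$, define
\begin{equation}\label{eq:Y}
Y(S):=\frac1q\norm{DS}_{\fH}^2-\E[S^2].
\end{equation}
This is a centered element of $\cP_{2q-2}$. Let $f\otimes_rf$ be the contraction of two copies of $f$ along $r$ indices, and let $f\widetilde\otimes_rf$ be its symmetrization. The two standard fourth moment relations \cite[Lemma~5.2.4]{NPbook} are
\begin{gather}
\kappa_4(S)=q!^2\sum_{r=1}^{q-1}\binom qr^2
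\left(\norm{f\otimes_rf}^2+\binom{2q-2r}{q-r}\norm{f\widetilde\otimes_rf}^2\right),\label{eq:kappa}\\
\E[Y(S)^2]\leq\frac{q-1}{3q}\,\kappa_4(S).\label{eq:Y-bound}
\end{gather}

Finally, recall that $B\mapsto\norm{B^*B}_{\HS}^{1/2}$ is a norm on Hilbert--Schmidt operators, namely the Schatten $4$-norm. This lets us pass from the components of a vector to their linear combinations.

\begin{lemma}\label{lem:directions}
There is $K=K(d,q)$ such that $\kappa_4(\xi\cdot F)\leq K|\xi|^4\Delta_4(F)$ for all $F\in\cH_q^d$ and $\xi\in\R^d$.
\end{lemma}

\begin{proof}
The number $\norm{f\otimes_rf}^{1/2}$ is the Schatten $4$-norm of $f$, viewed as an operator from $\fH^{\otimes(q-r)}$ to $\fH^{\otimes r}$. Thus $[f]:=\max_{1\leq r<q}\norm{f\otimes_rf}^{1/2}$ is a norm. Symmetrization does not increase norms, so \eqref{eq:kappa} gives $[f]^4\leq\kappa_4(I_q(f))\leq C(q)[f]^4$. If $F_i=I_q(f_i)$, the triangle inequality gives $[\sum_i\xi_if_i]\leq\sqrt d\,|\xi|\,\Delta_4(F)^{1/4}$, and the claim follows.
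\end{proof}

\section{Decay of weighted characteristic functions}\label{sec:decay}

In this section $g_1,g_2,\ldots$ are independent standard Gaussian vectors in $\R^n$. No constant depends on $n$.

\subsection{A Laplace transform estimate for multilinear maps}

The following lemma takes the place of all nondegeneracy arguments.

\begin{lemma}\label{lem:laplace}
Let $T:(\R^n)^r\to\R^n$ be $r$-linear, and let $W:=|T(g_1,\ldots,g_r)|^2$. Suppose that $\E[W]=1$ and that $w>0$ satisfies $r\Var(W)\leq w$. Then
\[
\E[e^{-\lambda W/2}]\leq(1+w\lambda/4)^{-1/w},\qquad\lambda\geq0.
\]
\end{lemma}

\begin{proof}
Put $Z(\lambda):=\E[e^{-\lambda W/2}]$. Fix $\lambda\geq0$, and let $\E_\lambda$ be the expectation under the probability measure $\Pp_\lambda$ with density $e^{-\lambda W/2}/Z(\lambda)$. We shall bound from below the quantity
\[
a:=\E_\lambda[W]=-2Z'(\lambda)/Z(\lambda).
\]

For each $k$ we can write $W=\ip{A_kg_k}{g_k}$, where the nonnegative matrix $A_k$ depends only on $(g_j)_{j\neq k}$. Under $\Pp_\lambda$, the conditional law of $g_k$ given $(g_j)_{j\neq k}$ is therefore centered Gaussian with covariance $\Sigma_k:=(\Id+\lambda A_k)^{-1}$. This has two consequences.

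First, $R_k:=\Id-\Sigma_k=\lambda A_k\Sigma_k$ satisfies $0\leq R_k\leq\Id$, so
\begin{equation}\label{eq:R}
\E_\lambda\bigl[\norm{R_k}_{\HS}^2\bigr]\leq\E_\lambda[\tr R_k]
=\lambda\E_\lambda[\tr(A_k\Sigma_k)]=\lambda a.
\end{equation}

Second, if a polynomial $\Phi(g_1,\ldots,g_r)$ is convex in each $g_k$ separately, then
\begin{equation}\label{eq:convex}
\E_\lambda[\Phi]\leq\E[\Phi].
\end{equation}
Indeed, let $\Pi_k$ denote integration in $g_k$ against the standard Gaussian law. That law is the convolution of $\mathcal N(0,\Sigma_k)$ and $\mathcal N(0,R_k)$, so Jensen's inequality gives $\E_\lambda[\Phi\mid(g_j)_{j\neq k}]\leq\Pi_k\Phi$. Thus $\E_\lambda[\Phi]\leq\E_\lambda[\Pi_k\Phi]$. As $\Pi_k\Phi$ is again separately convex, we can apply this for $k=1,\ldots,r$ in turn, which proves \eqref{eq:convex}.

Now consider the polynomials $W_k:=\E[W\mid g_1,\ldots,g_k]$, defined using the original measure, so that $W_0=1$ and $W_r=W$. Let $B_k$ be the linear map sending $y\in\R^n$ to the tensor $T(g_1,\ldots,g_{k-1},y,\cdot,\ldots,\cdot)$, and put $Q_k:=B_k^*B_k$. Then
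\[
W_k=\ip{Q_kg_k}{g_k},\qquad W_{k-1}=\tr Q_k,
\]
and $Q_k$ depends only on $g_1,\ldots,g_{k-1}$. Conditioning on $(g_j)_{j\neq k}$ under each of the two measures, we get
\[
\E\bigl[(W_k-W_{k-1})^2\bigr]=2\E\bigl[\norm{Q_k}_{\HS}^2\bigr],\qquad
\E_\lambda[W_{k-1}-W_k]=\E_\lambda[\tr(Q_kR_k)].
\]
The polynomial $\norm{Q_k}_{\HS}^2$ is separately convex, because it is the fourth power of a norm of $B_k$, and $B_k$ is multilinear in $g_1,\ldots,g_{k-1}$. By \eqref{eq:convex} and the orthogonality of martingale increments,
\[
\sum_{k=1}^r\E_\lambda\bigl[\norm{Q_k}_{\HS}^2\bigr]
\leq\sum_{k=1}^r\E\bigl[\norm{Q_k}_{\HS}^2\bigr]=\frac12\Var(W).
\]
Together with \eqref{eq:R} and the Cauchy--Schwarz inequality, this yields
\[
1-a=\sum_{k=1}^r\E_\lambda[\tr(Q_kR_k)]
\leq\Bigl(\frac12\Var(W)\cdot r\lambda a\Bigr)^{1/2}
\leq\Bigl(\frac{w\lambda a}2\Bigr)^{1/2}
\leq\frac12+\frac{w\lambda a}4.
\]
Hence $-Z'(\lambda)/Z(\lambda)=a/2\geq1/(4+w\lambda)$. Integrating from $Z(0)=1$ finishes the proof.
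\end{proof}

For the multilinear map attached to an element of $\cH_q$, the variance is controlled by the fourth cumulant.

\begin{lemma}\label{lem:variance}
Let $\fH=\R^n$, $S=I_q(f)$ and $W:=q!\,|f(g_1,\ldots,g_{q-1},\cdot)|^2$. Then $\E[W]=\E[S^2]$ and $\Var(W)\leq2^q\kappa_4(S)$.
\end{lemma}

\begin{proof}
We have $W=q!\ip{f\otimes_1f}{\bigotimes_{k=1}^{q-1}(g_k\otimes g_k)}$, where the $k$-th factor is paired with the $k$-th index of each copy of $f$. Substitute $g_k\otimes g_k=\Id+U_k$ and expand. Each factor $\Id$ contracts one more pair of indices, so
\[
W=\sum_{A\subset[q-1]}q!\Bigl\langle f\otimes_{q-|A|}f,\ \bigotimes_{k\in A}U_k\Bigr\rangle.
\]
The term $A=\varnothing$ is $q!\norm f^2=\E[S^2]$. The $U_k$ are independent and centered, so the terms are orthogonal. Since $\E[\ip B{U_k}^2]\leq2\norm B_{\HS}^2$ for every matrix $B$, the covariance operator of $U_k$ has norm at most $2$. That of $\bigotimes_{k\in A}U_k$ therefore has norm at most $2^{|A|}$, and
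\[
\Var(W)\leq q!^2\sum_{s=1}^{q-1}\binom{q-1}s2^s\norm{f\otimes_{q-s}f}^2.
\]
As $\binom{q-1}s\leq\binom q{q-s}^2$, the conclusion follows from \eqref{eq:kappa}.
\end{proof}

\subsection{Reduction to the multilinear case}

We now split the underlying Gaussian vector into $q+1$ independent parts. One part carries the weight, and the other $q$ produce the decay.

\begin{proposition}\label{prop:decay}
Let $N\geq1$ and $\ell\in\N_0$. There is $C=C(q,\ell,N)$ such that, if $S\in\cH_q$ satisfies $\E[S^2]=1$ and $\kappa_4(S)<1/(q4^qN)$, then
\begin{equation}\label{eq:decay}
\bigl|\E[Ge^{\ii tS}]\bigr|\leq C\norm G_2(1+|t|)^{-N},\qquad G\in\cP_\ell,\quad t\in\R.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\fH=\R^n$. Indeed, if $(e_j)$ is an orthonormal basis of an infinite-dimensional $\fH$, let $S_n\in\cH_q$ and $G_n\in\cP_\ell$ be the conditional expectations of $S$ and $G$ given $X(e_1),\ldots,X(e_n)$. They converge to $S$ and $G$ in $L^4(\Omega)$. So $S_n/\norm{S_n}_2$ satisfies the hypotheses for large $n$, and \eqref{eq:decay} passes to the limit.

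Write $S=I_q(f)$, and regard $S$ and $G$ as polynomials on $\R^n$. Let $x_0,\ldots,x_q$ be independent standard Gaussian vectors, and put
\[
\rho:=(q+1)^{-1/2},\qquad x:=\rho(x_0+\cdots+x_q),\qquad
\widetilde G:=\sum_{k=0}^\ell\rho^{-k}J_kG.
\]
Then $x$ is standard Gaussian, and $\E[\widetilde G(x_0)\mid x]=G(x)$ by \eqref{eq:mehler}. Since $\norm{\widetilde G}_2\leq\rho^{-\ell}\norm G_2$,
\begin{equation}\label{eq:weight}
\bigl|\E[Ge^{\ii tS}]\bigr|=\bigl|\E[\widetilde G(x_0)e^{\ii tS(x)}]\bigr|
\leq\rho^{-\ell}\norm G_2\sup_{x_0\in\R^n}\bigl|\E_{x_1,\ldots,x_q}[e^{\ii tS(x)}]\bigr|.
\end{equation}

Fix $x_0$, and let $x_1',\ldots,x_q'$ be independent copies of $x_1,\ldots,x_q$. For a real function $\Psi$ of these vectors that does not involve $x_j'$, let $\nabla_j\Psi$ be $\Psi$ minus the same function with $x_j$ replaced by $x_j'$. By the Cauchy--Schwarz inequality,
\[
\bigl|\E[e^{\ii\Psi}]\bigr|^2\leq\E\Bigl[\bigl|\E_{x_j}[e^{\ii\Psi}]\bigr|^2\Bigr]=\E[e^{\ii\nabla_j\Psi}].
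\]
Apply this for $j=1,\ldots,q$, starting from $\Psi=tS(x)$. The operator $\nabla_q\cdots\nabla_1$ annihilates every monomial that omits one of the vectors $x_1,\ldots,x_q$. As $S$ has degree $q$, the only surviving part of $S(x)$ is $q!\rho^qf(x_1,\ldots,x_q)$. Thus
\[
\nabla_q\cdots\nabla_1S(x)=q!\rho^qf(x_1-x_1',\ldots,x_q-x_q')
=q!(2\rho^2)^{q/2}f(g_1,\ldots,g_q),
\]
where $g_j:=(x_j-x_j')/\sqrt2$. Integrating out $g_q$, we obtain
\[
\bigl|\E_{x_1,\ldots,x_q}[e^{\ii tS(x)}]\bigr|^{2^q}\leq\E[e^{-bt^2W/2}],\qquad b:=q!(2\rho^2)^q,
\]
with $W$ as in Lemma~\ref{lem:variance}. That lemma gives $\E[W]=1$ and $(q-1)\Var(W)\leq w:=2^{-q}/N$. By Lemma~\ref{lem:laplace}, the supremum in \eqref{eq:weight} is at most $(1+wbt^2/4)^{-N}$, which implies \eqref{eq:decay}.
\end{proof}

\section{An exact formula for the characteristic function}\label{sec:identity}

For $1\leq k\leq2q-2$, define
\[
\omega_k(s):=s^{1-k/q}\int_s^1t^{1+k/q}\dd t,\qquad0<s\leq1.
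\]
These nonnegative functions are integrable on $(0,1)$, because $k/q<2$.

\begin{proposition}\label{prop:identity}
Let $S\in\cH_q$, $\sigma^2:=\E[S^2]$, $Y:=Y(S)$ and $Y_k:=J_kY$. Then
\begin{equation}\label{eq:identity}
\E[e^{\ii S}]-e^{-\sigma^2/2}
=-\frac\ii6\E[S^3]e^{-\sigma^2/2}
+\sum_{k=1}^{2q-2}\int_0^1\omega_k(s)\,e^{-(1-s^2)\sigma^2/2}\,\E[Y_kYe^{\ii sS}]\dd s.
\end{equation}
\end{proposition}

\begin{proof}
For $V\in L^2(\Omega)$, put $u_V(t):=e^{t^2\sigma^2/2}\E[Ve^{\ii tS}]$. By \eqref{eq:L} and \eqref{eq:Y},
\[
Le^{\ii tS}=-q\,(\ii tS+t^2\sigma^2+t^2Y)\,e^{\ii tS}.
\]
Multiply by $V\in\cH_k$ and take expectations. Since $L$ is self-adjoint and $LV=-kV$, we get $(k/q)u_V=tu_V'+t^2u_{VY}$, that is,
\begin{equation}\label{eq:ode}
\bigl(t^{-k/q}u_V(t)\bigr)'=-t^{1-k/q}u_{VY}(t),\qquad t>0.
\end{equation}
We use this equation twice. For $V=1$ and $k=0$, it gives
\begin{equation}\label{eq:first}
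u_1(1)-1=-\int_0^1t\,u_Y(t)\dd t=-\sum_{k=1}^{2q-2}\int_0^1t\,u_{Y_k}(t)\dd t.
\end{equation}
Next take $V=Y_k$ with $1\leq k\leq2q-2$. We have $u_{Y_k}(t)=\ii t\E[Y_kS]+O(t^2)$ as $t\to0$, and $\E[Y_kS]=0$ unless $k=q$. Because $k/q<2$, it follows in all cases that $t^{-k/q}u_{Y_k}(t)\to\ii\E[Y_kS]$. Integrating \eqref{eq:ode} from $0$, we find
\[
u_{Y_k}(t)=\ii t\E[Y_kS]-t^{k/q}\int_0^ts^{1-k/q}u_{Y_kY}(s)\dd s.
\]
Insert this into \eqref{eq:first} and exchange the two integrals:
\[
u_1(1)-1=-\frac\ii3\E[YS]+\sum_{k=1}^{2q-2}\int_0^1\omega_k(s)u_{Y_kY}(s)\dd s.
\]
Finally, \eqref{eq:L} with $G=S^2$ gives $q\E[S^3]=2\E[S\norm{DS}_{\fH}^2]=2q\E[YS]$. Multiplying by $e^{-\sigma^2/2}$ proves \eqref{eq:identity}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof-main}

Throughout this section, $F\in\cH_q^d$ and $\Cov(F)=I_d$. With $K$ from Lemma~\ref{lem:directions}, fix $\varepsilon=\varepsilon(d,q)>0$ such that
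\[
K\varepsilon<\frac1{q4^q(2d+10)}.
\]

\subsection{A pointwise estimate for the density}

\begin{proposition}\label{prop:pointwise}
Let $m\in\N_0$ and $\Delta_4(F)\leq\varepsilon/(m+1)$. Then $F$ has a density $p_F\in C^m(\R^d)$, and there is $C=C(d,q,m)$ such that
\begin{equation}\label{eq:pointwise}
|\partial_\beta(p_F-\phi)(x)|\leq CM(F)(1+|x|)^{-d-5},\qquad x\in\R^d,\quad|\beta|\leq m.
\end{equation}
\end{proposition}

\begin{proof}
All constants in this proof depend only on $d,q,m$. Set $N:=m+2d+10$ and $\ell:=(d+9)q$. Since $N\leq(2d+10)(m+1)$, Lemma~\ref{lem:directions} gives $\kappa_4(\theta\cdot F)<1/(q4^qN)$ for every unit vector $\theta$. Proposition~\ref{prop:decay} therefore yields
\begin{equation}\label{eq:vector-decay}
\bigl|\E[Ge^{\ii\xi\cdot F}]\bigr|\leq C\norm G_2(1+|\xi|)^{-N},\qquad G\in\cP_\ell,\quad\xi\in\R^d.
\end{equation}

We have $Y(\xi\cdot F)=\sum_{i,j}\xi_i\xi_jY_{ij}$, where
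\[
Y_{ij}:=\frac1q\ip{DF_i}{DF_j}_{\fH}-\delta_{ij}=\frac14\bigl(Y(F_i+F_j)-Y(F_i-F_j)\bigr).
\]
By \eqref{eq:Y-bound} and Lemma~\ref{lem:directions}, $\norm{Y_{ij}}_2\leq C\Delta_4(F)^{1/2}$. For $\eta\in[d]^4$, put $G_{k,\eta}:=(J_kY_{\eta_1\eta_2})Y_{\eta_3\eta_4}$. Then \eqref{eq:product} gives $G_{k,\eta}\in\cP_{4q}$ and $\norm{G_{k,\eta}}_2\leq C\Delta_4(F)$.

Let $\psi(\xi):=\E[e^{\ii\xi\cdot F}]-e^{-|\xi|^2/2}$. Proposition~\ref{prop:identity} with $S=\xi\cdot F$ reads
\[
\psi(\xi)=-\frac\ii6\E[(\xi\cdot F)^3]e^{-|\xi|^2/2}
+\sum_{k=1}^{2q-2}\sum_{\eta\in[d]^4}\int_0^1\omega_k(s)\,
\xi^\eta e^{-(1-s^2)|\xi|^2/2}\,\E[G_{k,\eta}e^{\ii s\xi\cdot F}]\dd s.
\]
We claim that
\begin{equation}\label{eq:psi}
|\partial_\alpha\psi(\xi)|\leq CM(F)(1+|\xi|)^{-m-d-1},\qquad|\alpha|\leq d+5.
\end{equation}
The first term of $\psi$ satisfies this bound, being the product of $e^{-|\xi|^2/2}$ and a cubic polynomial with coefficients at most $C\Delta_3(F)$. Applying $\partial_\alpha$ to an integrand gives $\omega_k(s)$ times a finite sum of terms
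\[
P(s,\xi)\,e^{-(1-s^2)|\xi|^2/2}\,\E[Ge^{\ii s\xi\cdot F}].
\]
Here $P$ is a polynomial that does not depend on $F$ and has degree at most $d+9$ in $\xi$, and $G$ is the product of $G_{k,\eta}$ and at most $d+5$ components of $F$. By \eqref{eq:product}, $G\in\cP_\ell$ and $\norm G_2\leq C\Delta_4(F)$. By \eqref{eq:vector-decay}, each such term is bounded in absolute value by
\[
C\Delta_4(F)(1+|\xi|)^{d+9}e^{-(1-s^2)|\xi|^2/2}(1+s|\xi|)^{-N}
\leq C\Delta_4(F)(1+|\xi|)^{d+9-N}.
\]
In the last step we used the Gaussian factor for $s\leq1/2$ and the factor $(1+s|\xi|)^{-N}$ for $s\geq1/2$. Since $d+9-N=-m-d-1$ and $\omega_k$ is integrable, we may differentiate under the integral, and \eqref{eq:psi} follows.

By \eqref{eq:psi}, $(1+|\xi|)^m\psi$ is integrable. So $F$ has a density of class $C^m$, and
\[
(p_F-\phi)(x)=(2\pi)^{-d}\int_{\R^d}e^{-\ii x\cdot\xi}\psi(\xi)\dd\xi.
\]
For $|\alpha|\leq d+5$ and $|\beta|\leq m$, integration by parts and \eqref{eq:psi} give
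\[
|x^\alpha\partial_\beta(p_F-\phi)(x)|\leq\norm{\partial_\alpha(\xi^\beta\psi)}_{L^1(\R^d)}\leq CM(F).
\]
This proves \eqref{eq:pointwise}.
\end{proof}

\subsection{Optimal Sobolev rate}

All the lower bounds come from the following consequence of \eqref{eq:pointwise}.

\begin{lemma}\label{lem:test}
There is a finite set $\mathcal T\subset C_c^\infty(\R^d)$, depending only on $d,q$, such that whenever $\Delta_4(F)\leq\varepsilon$,
\[
\max_{g\in\mathcal T}\left|\int_{\R^d}g\,(p_F-\phi)\dd x\right|\geq\frac12M(F).
\]
\end{lemma}

\begin{proof}
Put $h:=p_F-\phi$. We have $\int x_ix_jx_kh\dd x=\E[F_iF_jF_k]$ and $\int x_i^4h\dd x=\kappa_4(F_i)$. Hence $|\int x^\alpha h\dd x|=M(F)$ for some $\alpha$ with $|\alpha|\in\{3,4\}$. For $R\geq1$, Proposition~\ref{prop:pointwise} with $m=0$ gives
\[
\int_{|x|>R}|x^\alpha h|\dd x\leq CM(F)\int_{|x|>R}|x|^{-d-1}\dd x\leq\frac{C_0}RM(F),
\]
where $C_0=C_0(d,q)$. Take $R:=\max\{1,2C_0\}$, and fix $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\{|x|\leq R\}$. Then $|\int\chi\,x^\alpha h\dd x|\geq M(F)/2$, so $\mathcal T:=\{\chi\,x^\alpha:|\alpha|\in\{3,4\}\}$ has the required property.
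\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $(1+|x|)^{-d-5}$ belongs to $L^1(\R^d)\cap L^\infty(\R^d)$. Proposition~\ref{prop:pointwise} therefore shows that $p_F\in W^{m,p}(\R^d)$ and gives the upper bound in \eqref{eq:main}, uniformly in $p$. By Lemma~\ref{lem:test} and H\"older's inequality,
\[
\frac12M(F)\leq\max_{g\in\mathcal T}\bigl(\norm g_{L^1}+\norm g_{L^\infty}\bigr)\,\norm{p_F-\phi}_{L^p},
\]
which gives the lower bound.

Now let $(F_n)$ be as in the last assertion. By hypercontractivity, the sixth moments of the components $F_{n,i}$ are bounded, so convergence in law implies $\E[F_{n,i}^4]\to3$. Thus $\Delta_4(F_n)\leq\varepsilon/(m+1)$ for all large $n$, and the first part applies.
\end{proof}

\subsection{Optimal rates for non-smooth probability metrics}

\begin{proof}[Proof of Corollary~\ref{cor:metrics}]
Let $h:=p_F-\phi$, and let each distance be taken between $F$ and $\mathcal N_d(0,I_d)$. We have $d_{\mathrm{Kol}}\leq d_{\mathrm{TV}}=\frac12\int|h|\dd x$ and $d_{\mathrm W}\leq\int|x||h|\dd x$, so the upper bounds follow from \eqref{eq:pointwise}.

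Every $g\in C_c^\infty(\R^d)$ can be written as
\[
g(y)=(-1)^d\int_{\R^d}\mathbf 1_{\{y_1\leq x_1,\ldots,y_d\leq x_d\}}\,\partial_1\cdots\partial_dg(x)\dd x.
\]
Consequently $|\int gh\dd x|\leq\norm{\partial_1\cdots\partial_dg}_{L^1}\,d_{\mathrm{Kol}}$. Also $|\int gh\dd x|\leq\Lip(g)\,d_{\mathrm W}$. Lemma~\ref{lem:test} now gives the lower bounds for $d_{\mathrm{Kol}}$ and $d_{\mathrm W}$, and hence for $d_{\mathrm{TV}}$.
\end{proof}

\end{document}
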